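\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{ex}{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
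\DeclareMathOperator{\inv}{inv}

\title[Homogeneous models and the integral Hasse principle]{The integral Hasse principle for homogeneous spaces with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11E72; Secondary: 14G12, 14M17, 20G30}

\begin{document}

\begin{abstract}
Let $A$ be a ring of $S$-integers in a number field $k$, and let $H$ be any finite subgroup of $\SL_n(k)$. We give a necessary and sufficient condition for the Brauer--Manin obstruction to be the only obstruction to the integral Hasse principle on all smooth homogeneous $A$-models of $\SL_n/H$. Every non-commutative finite group yields counterexamples over every such ring. Counterexamples with finite \'etale stabilizers exist if and only if $A\neq\Z$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Given a finite group $H$ and a number field $k$, one would like to know which local behaviours are realized by $H$-torsors over $k$ that are unramified outside a prescribed finite set. Once $H$ is embedded in $\SL_n$, this becomes a question about integral points on $X=\SL_n/H$. For commutative or connected stabilizers, such questions are governed by the Brauer--Manin obstruction (\cite{CTX}, \cite{BD}). For arbitrary stabilizers, they are governed by its \'etale refinement (Demeio and, in part, Balestrieri; see \cite{De}).

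Demarche showed that the Brauer--Manin obstruction alone does not control strong approximation when $H$ is non-commutative of order $p^r$ and $\mu_{p^{r+1}}\subset k$ (\cite{D}, th\'eor\`eme 2.1). By a theorem of Liu and Xu \cite{LX}, some flat model of $X$ then violates the integral Hasse principle with no Brauer--Manin obstruction, but that model need not be smooth or homogeneous. Th\'eor\`eme 3.1 of \cite{D} states that, for a suitable representation of $H$, there is a smooth homogeneous example over $A=\cO_{k,S}$, provided in addition that $p\in A^*$ and $\Pic(A)/p\neq0$.

In this note we determine exactly when a smooth homogeneous example exists, for every $k$, every $S$ and every finite subgroup $H\subset\SL_n(k)$ (Theorem \ref{main}). Let $\mu_c$ be the group of scalar matrices in $H$, and $D(H)$ the derived group.
\begin{itemize}
\item If $D(H)\not\subset\mu_c$, an example always exists. This part holds for non-constant $H$, and for all semisimple simply connected group schemes (Theorem \ref{noncentral}).
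\item If $D(H)=\mu_m\subset\mu_c$, the answer is an explicit condition on the unramified Kummer extensions of $k$. When $k$ contains enough roots of unity, an example exists if and only if $c/m$ does not kill $\Pic(A)/c$.
\end{itemize}
In particular, the conclusion of \cite{D}, th\'eor\`eme 3.1, holds for every non-commutative finite $k$-group over every ring $A$, including $\Z$ (Corollary \ref{all}). The criterion also shows that the Hasse principle for homogeneous models is a different problem from strong approximation. For instance, $\SL_2/Q_8$ fails strong approximation with Brauer--Manin conditions over $\Q(i)$, yet each of its homogeneous $\Z[i]$-models with no Brauer--Manin obstruction has an integral point.

The models just mentioned are quasi-affine, and their stabilizers may shrink at finitely many primes. We then require the stabilizers to be finite \'etale over $A$. Affine examples of this kind exist over every $A\neq\Z$ (Theorem \ref{etale}), and there is no example over $\Z$ (Proposition \ref{overZ}). Over $\Z[\zeta_5]$, a finite group $H$ occurs if and only if $Z(H)\cap D(H)\neq1$.

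Two questions are not settled here. The first is the case of a non-constant $H$ with $1\neq D(H)\subset\mu_c$ when $\Pic(A)/c\neq0$. The second is the complete list of pairs $(A,H)$ admitting an example with finite \'etale stabilizers.

\subsection*{Some notation}
Throughout, $k$ is a number field, $S$ is a finite set of places containing the archimedean ones, and $A=\cO_{k,S}$. For a field $K$, we write $\Gamma_K$ for its absolute Galois group and $\mu(K)$ for its roots of unity. For a finite place $v$, we write $I_v\subset\Gamma_v=\Gamma_{k_v}$ for the inertia group, and $\cO_v\subset\cO_v^{\nr}\subset\overline\cO_v$ for the integers of $k_v\subset k_v^{\nr}\subset\overline{k}_v$. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

We denote by $G$ a semisimple simply connected $k$-group and by $H$ a finite $k$-subgroup. We put $C=H\cap Z(G)$ and $X=G/H$, with base point $o$. The \emph{class} $[x]\in H^1(K,H)$ of $x=gH\in X(K)$ is that of the cocycle $\sigma\mapsto g^{-1}\sigma(g)$. The fibres of $x\mapsto[x]$ are the $G(K)$-orbits. This map is onto if $G=\SL_n$, or if $K$ is a non-archimedean local field (\cite{PR}, Theorem 6.4). A local class is \emph{unramified} if it is trivial on $I_v$. The localization of a global class $\phi$ is written $\phi_v$.

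An $A$-model $\cX$ of $X$ is called a \emph{counterexample} if
$$\Big(\prod_{v\in S}X(k_v)\times\prod_{v\notin S}\cX(\cO_v)\Big)^{\Br(X)}\neq\emptyset\qquad\text{and}\qquad\cX(A)=\emptyset\,.$$
References to \cite{D} are to the arXiv version of February 2014.

\section{Brauer group}

Let $K$ be a field containing $k$. Since $\Br(G_K)=\Br(K)$ (\cite{CTS}, Proposition 9.2.1), the elements of $\Br(X_K)$ are constant on $G(K)$-orbits.

In the next two lemmas, $H$ is constant over $K$. By \cite{D}, proposition 1.1 and its proof, the Galois covering $G\to X$ gives
$$\Br(X_K)=\Br(K)\oplus H^2(H,K^*)\,.$$
By functoriality, the value of $\alpha\in H^2(H,K^*)$ at a point of class $\phi:\Gamma_K\to H$ is the image $\alpha(\phi)$ of $\phi^*\alpha$ in $H^2(\Gamma_K,\overline K^*)$. We write $E_\alpha$ for the central extension of $H$ by $K^*$ defined by $\alpha$, and $\tilde h\in E_\alpha$ for a lift of $h\in H$.

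\begin{lem}\label{unr}
If $K$ is a non-archimedean local field and $\phi:\Gamma_K\to D(H)$ is unramified, then $\alpha(\phi)=0$ for all $\alpha\in H^2(H,K^*)$.
\end{lem}

\begin{proof}
The valuation sends $\alpha$ to a character $\eta\in H^2(H,\Z)=\Hom(H,\Q/\Z)$. By the definition of the invariant on $H^2(K^{\nr}/K,K^{\nr*})$, we have $\inv\alpha(\phi)=\eta(\phi(\mathrm{Frob}))$. This is zero, since $\eta$ kills $D(H)$.
\end{proof}

Let $Z=\langle z\rangle$ be a central cyclic subgroup of $H$ of order $c$. For $\chi:\Gamma_K\to Z\cong\Z/c$ and $b\in K^*$, let $(\chi,b)\in\Br(K)$ be the class of the cyclic algebra. Put
$$r(\alpha)=\tilde z^{\,c}\in K^*/K^{*c}\,,\qquad\lambda_\alpha(h)=[\tilde h,\tilde z]\,.$$
Then $\lambda_\alpha:H\to\mu_c(K)$ is a homomorphism, trivial on $Z$.

\begin{lem}\label{twist}
\begin{enumerate}
\item For homomorphisms $\phi:\Gamma_K\to H$ and $\chi:\Gamma_K\to Z$, we have
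$$\alpha(\chi\phi)=\alpha(\phi)+(\chi,r_\phi(\alpha))\,,\qquad r_\phi(\alpha):=r(\alpha)\,\ell_\phi(\alpha)\,.$$
Here $\ell_\phi(\alpha)\in K^*/K^{*c}$ is the Kummer class of $(\lambda_\alpha\circ\phi)^{\pm1}$, with a universal sign. The map $r_\phi$ is a homomorphism, compatible with extension of $K$.
\item If the subgroup of order $m$ of $Z$ lies in $D(H)$, then $r(\alpha)\in\mu(K)K^{*m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_\sigma$ and $s_\sigma$ be lifts of $\chi(\sigma)$ and $\phi(\sigma)$. Then
$$u_\sigma s_\sigma\cdot u_\tau s_\tau=[s_\sigma,u_\tau]\cdot u_\sigma u_\tau\cdot s_\sigma s_\tau\,.$$
Hence $\alpha(\chi\phi)=(\lambda_\alpha\circ\phi)\cup\chi+\alpha(\chi)+\alpha(\phi)$, where $\alpha(\chi)=(\chi,r(\alpha))$. Both $r(\alpha)$ and $\lambda_\alpha$ are additive in $\alpha$. This proves (1).

The centre of $E_\alpha$ has finite index, so $D(E_\alpha)$ is finite by Schur's theorem. Thus $z^{c/m}$ has a lift $a\tilde z^{\,c/m}$ of finite order, with $a\in K^*$. Its $m$-th power $a^m\tilde z^{\,c}$ lies in $\mu(K)$, which proves (2).
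\end{proof}

We shall also use the following standard fact, in which $H$ is arbitrary.

\begin{lem}\label{PT}
Let $F$ be a commutative quotient of $H$, and let $(x_v)\in X(\A_k)^{\Br}$. The images of the $[x_v]$ in the groups $H^1(k_v,F)$ come from one element of $H^1(k,F)$.
\end{lem}

\begin{proof}
The cup products of the natural $F$-torsor over $X$ with elements of $H^1(k,\widehat F)$ lie in $\Br(X)$. So the family is orthogonal to $H^1(k,\widehat F)$, and the Poitou--Tate sequence applies (\cite{M}, Theorem I.4.10).
\end{proof}

\section{Brauer--Manin obstruction to strong approximation}

This section supplies the adelic points from which the first models will be built. The idea of placing a Frobenius element in the derived group is taken from Harari's work on weak approximation \cite{H}.

\begin{prop}\label{adelic}
Let $N$ be a normal $k$-subgroup of $H$ with $H/N$ non-commutative. There is $(x_v)\in X(\A_k)^{\Br}$ such that the images of the $[x_v]$ in $H^1(k_v,H/N)$, for $v\notin S$, do not come from a global class.
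\end{prop}

\begin{proof}
Let $L/k$ be a finite Galois extension over which $H$ is constant, and let $v_0\notin S$ split completely in $L$. Pick $h\in D(H)\setminus N$. Choose $x_{v_0}$ whose class is the unramified homomorphism $\mathrm{Frob}\mapsto h$, and put $x_v=o$ for $v\neq v_0$. By Lemma \ref{unr}, each element of $\Br(X)$ has the same value at $x_{v_0}$ as at $o$. So $(x_v)\in X(\A_k)^{\Br}$.

A class in $H^1(k,H/N)$ which is trivial at almost all places restricts to the trivial homomorphism on $\Gamma_L$, by Chebotarev's theorem. It is therefore trivial at $v_0$, whereas $h\notin N$.
\end{proof}

\begin{lem}\label{finite}
For $v\notin S$, let $\Sigma_v$ be a subset of $H^1(k_v,H)$, consisting of unramified classes for almost all $v$. Suppose that no global class lies in $\Sigma_v$ for all $v\notin S$. Then, for every sufficiently large finite set $T$ of places outside $S$, no global class unramified outside $S\cup T$ lies in $\Sigma_v$ for all $v\in T$.
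\end{lem}

\begin{proof}
Let $T_0$ be the set of $v$ for which $\Sigma_v$ contains a ramified class. By Hermite's theorem, only finitely many $\phi\in H^1(k,H)$ are unramified outside $S\cup T_0$. For each of them, choose $v\notin S$ with $\phi_v\notin\Sigma_v$. Let $T$ contain $T_0$ and these places. A class contradicting the lemma would be unramified outside $S\cup T_0$, and all such classes have been excluded.
\end{proof}

\begin{rem}
Take $N=1$ and $\Sigma_v=\{[x_v]\}$. As the $G(k_v)$-orbits are open, we obtain a neighbourhood of $(x_v)_{v\notin S}$ with no rational point. So the conclusion of \cite{D}, th\'eor\`eme 2.1, holds for every non-commutative $H$ and every $k$.
\end{rem}

\section{Homogeneous models}

From now on, $\cG$ is a semisimple $A$-group scheme with generic fibre $G$. When $G=\SL_n$, we take $\cG=\SL_{n,A}$. A \emph{homogeneous model} of $X$ is a smooth separated $A$-scheme $\cX$ of finite type, with an action of $\cG$ and an equivariant isomorphism $\cX_k\cong X$, such that each geometric fibre consists of exactly one orbit.

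By the fibrewise criterion for flatness, the morphism
\begin{equation}\label{action}
\cG\times_A\cX\to\cX\times_A\cX\,,\qquad(g,x)\mapsto(gx,x)
\end{equation}
is then faithfully flat and quasi-finite. So the transporter between two $\cO_v$-points has a non-empty finite flat part, and hence an $\overline\cO_v$-point. It follows that
\begin{equation}\label{orbit}
\cX(\cO_v)=X(k_v)\cap\cG(\overline\cO_v)\cdot x\qquad\text{for every }x\in\cX(\cO_v)\,.
\end{equation}

Over a Dedekind ring, the quotient of $\cG$ by a flat closed subgroup is a smooth separated scheme of finite type (\cite{An}, th\'eor\`eme 4.C, and \cite{SGA3}, VI$_{\rm B}$, 9.2). Dividing by the schematic closure of $H$ gives a first homogeneous model $\cX_0$.

\begin{prop}\label{glue}
Let $T$ be a finite set of places outside $S$, and let $x_v\in X(k_v)$ for $v\in T$. There is a quasi-affine homogeneous model $\cX$, equal to $\cX_0$ away from $T$, such that $x_v\in\cX(\cO_v)$ for all $v\in T$. Over $\cO_v$, it is the quotient $\cY_v$ of $\cG_{\cO_v}$ by the closure of the stabilizer of $x_v$.
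\end{prop}

\begin{proof}
First, any homogeneous model $\cY$ over $R=A$ or $R=\cO_v$ is quasi-affine. Indeed, $\cY$ is regular with integral fibres, so the kernel of the restriction from $\Pic(\cY)$ to the generic fibre is a quotient of the finite group $\Pic(R)$. The Picard group of the generic fibre is killed by the order of $H$, because $\Pic(G)=0$. So $\Pic(\cY)$ is torsion. Since $\cY$ is separated, the complement of a non-empty affine open subset has pure codimension one. It is therefore the zero set of a global function. Thus $\cO_\cY$ is ample.

Identify the generic fibre of $\cY_v$ with $X_{k_v}$ by $g\mapsto gx_v$, and let $A_{(v)}$ be the localization of $A$ at $v$. We use \cite{BLR}, 6.2, Proposition D.4. It says that the functor sending an $A_{(v)}$-scheme to its base changes to $k$ and to $\cO_v$, together with their identification over $k_v$, is fully faithful, and that its essential image contains the quasi-affine triples. So $X$ and $\cY_v$ glue to an $A_{(v)}$-scheme with an action of $\cG$. By descent, this scheme is smooth, separated, of finite type and homogeneous.

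Spread it out over an open neighbourhood $V$ of $v$ with $V\cap T=\{v\}$. After shrinking $V$, it agrees equivariantly with $\cX_0$ over $V\setminus\{v\}$. Gluing these schemes to the restriction of $\cX_0$ to the complement of $T$ gives $\cX$.
\end{proof}

We now determine how small the set of classes of integral points can be. For $v\notin S$, let $U_v\subset H^1(k_v,C)$ be the set of classes of $C$-valued cocycles of the form $g^{-1}\sigma(g)$ with $g\in\cG(\overline\cO_v)$. Recall that $H^1(k_v,C)$ acts on $H^1(k_v,H)$ by multiplication of cocycles.

\begin{lem}\label{local}
Let $v\notin S$.
\begin{enumerate}
\item If $\cX$ is a homogeneous model and $x\in\cX(\cO_v)$, every element of $U_v\cdot[x]$ is the class of a point of $\cX(\cO_v)$.
\item Every $G(k_v)$-orbit in $X(k_v)$ contains a point $x$ with the following property: in any homogeneous model where $x$ is integral, all $\cO_v$-points have their class in $U_v\cdot[x]$.
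\item If $G=\SL_n$ and $C=\mu_c$, then $U_v=\kappa(\cO_v^*)$, where $\kappa:k_v^*\to H^1(k_v,\mu_c)$ is the Kummer map.
\end{enumerate}
\end{lem}

\begin{proof}
If $\chi(\sigma)=g^{-1}\sigma(g)$ lies in $C$ for all $\sigma$, then $gx$ is a $k_v$-point of class $\chi\cdot[x]$. Together with \eqref{orbit}, this gives (1).

For (2), note that $G_{k_v}$ is quasi-split, since it has a reductive model. Choose a $k_v$-cocharacter $\nu$ such that the elements $h$ for which $\nu(t)h\nu(t)^{-1}$ is regular at $t=0$ form a Borel subgroup $\mathsf B$. Let $H_x$ be the stabilizer of $x$ in $G(\overline k_v)$. For non-central $h$, the condition $ghg^{-1}\in\mathsf B$ defines a proper closed subset of $G_{\overline k_v}$. As $G(k_v)$ is Zariski dense, we may move $x$ in its orbit so that $H_x\cap\mathsf B=C$.

For each $h\in H_x\setminus C$, some coordinate of $\nu(t)h\nu(t)^{-1}$ now has a pole at $t=0$. Replacing $x$ by $\nu(t)x$, with $t\in k_v^*$ small enough, we obtain
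$$H_x\cap\cG(\overline\cO_v)\subset C\,.$$
By \eqref{orbit}, any integral point is $gx$ with $g\in\cG(\overline\cO_v)$. The elements $g^{-1}\sigma(g)$ are integral and fix $x$, so they lie in $C$. This proves (2).

For (3), let $g\in\SL_n(\overline\cO_v)$ satisfy $\sigma(g)=\chi(\sigma)g$ with $\chi(\sigma)\in\mu_c$. Some entry $u$ of $g$ is a unit. Then $u^c\in\cO_v^*$ and $\chi=\kappa(u^c)$. Conversely, if $u^c\in\cO_v^*$, the matrix $g=u\cdot\mathrm{diag}(u^{-n},1,\dots,1)$ gives the cocycle $\sigma(u)/u$, because $c$ divides $n$.
\end{proof}

\begin{lem}\label{SA}
Let $\cX$ be a homogeneous model of $\SL_n/H$. If there is $\phi\in H^1(k,H)$ such that $\phi_v$ is the class of a point of $\cX(\cO_v)$ for every $v\notin S$, then $\cX(A)\neq\emptyset$.
\end{lem}

\begin{proof}
Let $x\in X(k)$ have class $\phi$. The set of $g\in\SL_n(k_v)$ with $gx\in\cX(\cO_v)$ is open and non-empty, and it contains $\SL_n(\cO_v)$ for almost all $v$. By strong approximation for $\SL_n$, some $g\in\SL_n(k)$ lies in all these sets. Then $gx\in\cX(A)$.
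\end{proof}

\begin{prop}\label{crit}
Consider the following condition:
\begin{itemize}
\item[$(*)$] there is $(x_v)\in X(\A_k)^{\Br}$ such that no $\phi\in H^1(k,H)$ satisfies $\phi_v\in U_v\cdot[x_v]$ for all $v\notin S$.
\end{itemize}
If $(*)$ holds, some homogeneous model of $X$ is a counterexample. The converse is true for $G=\SL_n$.
\end{prop}

\begin{proof}
Assume $(*)$. For almost all $v$, we have $x_v\in\cX_0(\cO_v)$, and all points of $\cX_0(\cO_v)$ have unramified class. For these $v$, the set $\Sigma_v=U_v\cdot[x_v]$ consists of unramified classes, by Lemma \ref{local}(1). Take $T$ as in Lemma \ref{finite}, containing all the other places outside $S$.

For $v\in T$, move $x_v$ in its orbit as in Lemma \ref{local}(2). This does not change the Brauer--Manin pairing. Proposition \ref{glue} gives a homogeneous model $\cX$ on which $(x_v)$ is integral. The class of a point of $\cX(A)$ would be unramified outside $S\cup T$ and would lie in $\Sigma_v$ for $v\in T$. So $\cX(A)=\emptyset$.

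Conversely, on a counterexample with $G=\SL_n$, any integral adelic point orthogonal to $\Br(X)$ satisfies $(*)$, by Lemmas \ref{local}(1) and \ref{SA}.
\end{proof}

\section{Brauer--Manin obstruction to the integral Hasse principle}

\begin{theo}\label{noncentral}
Let $\cG$ be a semisimple simply connected $A$-group scheme, and let $H$ be a finite $k$-subgroup of $G$ with $D(H)\not\subset Z(G)$. Then some homogeneous model of $G/H$ is a counterexample.
\end{theo}

\begin{proof}
All elements of $U_v\cdot[x_v]$ have the same image in $H^1(k_v,H/C)$. So Proposition \ref{adelic}, with $N=C$, gives condition $(*)$.
\end{proof}

An embedding $H\subset\SL_{n-1}\subset\SL_n$ has $C=1$, which yields the following.

\begin{cor}\label{all}
For every $k$, every $S$ and every non-commutative finite $k$-group $H$, there is an embedding $H\to\SL_{n,k}$ such that some homogeneous $A$-model of $\SL_n/H$ is a counterexample.
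\end{cor}

\begin{rem}
This corollary contains the statement of \cite{D}, th\'eor\`eme 3.1, and does not rely on it. In the version cited, the proof of that theorem appears to have a gap. The generic fibre $\PGL_d/(H/Z)$ of the model constructed there is $\SL_d/\mu_dH$, and $\mu_dH\neq H$ because $d>|Z|$. I have not compared this with the published version. See also Remark \ref{37}.
\end{rem}

We come to the full criterion. Let $H\subset\SL_n(k)$ be finite, so that $C=\mu_c$ is contained in $k^*$. Let $B_c$ be the group of $b\in k^*$ such that $k(\sqrt[c]{b})/k$ is unramified at all finite places and completely split at all places of $S$.

Suppose that $D(H)=\mu_m\subset\mu_c$. The commutator is then a surjective homomorphism $\gamma:\Lambda^2H^{\ab}\to\mu_m$. We define $R_H\subset k^*$ by
$$R_H/k^{*m}=\ker\Big(k^*/k^{*m}\cong\Ext^1_\Z(\mu_m,k^*)\xrightarrow{\ \gamma^*\ }\Ext^1_\Z(\Lambda^2H^{\ab},k^*)\Big)\,.$$
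Explicitly, fix a generator $z$ of $\mu_c$. Let $M_b=(k^*\times t^\Z)/(t^m=b)$, an extension of $\mu_m$ by $k^*$ via $t\mapsto z^{c/m}$. Then $b\in R_H$ if and only if $\gamma$ lifts to $M_b$.

\begin{theo}\label{main}
Let $H$ be a finite subgroup of $\SL_n(k)$, with group of scalars $\mu_c$. The following are equivalent:
\begin{enumerate}
\item[(i)] the Brauer--Manin obstruction is the only obstruction to the integral Hasse principle on every homogeneous $A$-model of $\SL_n/H$;
\item[(ii)] $D(H)\subset\mu_c$ and $B_c\subset R_H$.
\end{enumerate}
If $k$ contains $\mu_e$, where $e$ is the exponent of $H^{\ab}$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $D(H)\subset\mu_c$, and the index $[\mu_c:D(H)]$ kills $\Pic(A)/c$.
\end{enumerate}
\end{theo}

\begin{ex}
Let $k$ contain $i$, and let $H=Q_8\subset\SL_2(k)$. Some homogeneous model of $\SL_2/Q_8$ is a counterexample if and only if $\Pic(A)$ has even order.
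\end{ex}

\begin{proof}
By Theorem \ref{noncentral}, we may assume that $D(H)=\mu_m\subset\mu_c$. Then $F=H/\mu_c$ is commutative. We use Lemma \ref{twist} with $Z=\mu_c$, and we identify subgroups of $k^*/k^{*c}$ with their preimages in $k^*$. As in \cite{D}, the examples will come from twisting by ideal classes.

For an idele $a$ and $b\in k^*$, let $\langle a,b\rangle=\sum_v\inv_v(\kappa(a_v),b)$ be the sum of the Hilbert symbols. By class field theory, this pairing identifies $\A_k^*/k^*\A_k^{*c}$ with the group of all characters of $k^*/k^{*c}$. The orthogonal of $\mathbf U=\prod_{v\in S}k_v^*\times\prod_{v\notin S}\cO_v^*$ is $B_c$. Hence
\begin{equation}\label{dual}
B_c/k^{*c}\quad\text{is dual to}\quad\A_k^*/k^*\mathbf U\A_k^{*c}=\Pic(A)/c\,.
\end{equation}

If $b\in R_H$, then $z^{c/m}$ has a lift in $M_b$ of order dividing $e$, so $b\in\mu_{e/m}(k)k^{*m}$. Thus $R_H=k^{*m}$ when $\mu_e\subset k$. Moreover, $b\in k^{*m}$ if and only if $\kappa(b)^{c/m}=1$. With \eqref{dual}, this shows that (ii) and (iii) are equivalent in that case.

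Let $\phi:\Gamma_k\to H$ be a homomorphism, $a$ an idele, and $(x_v)$ an adelic point with $[x_v]=\kappa(a_v)\phi_v$ for all $v$. Lemma \ref{twist} and the reciprocity law give
\begin{equation}\label{pairing}
\sum_v\inv_v\alpha(x_v)=\langle a,r_\phi(\alpha)\rangle\qquad\text{for all }\alpha\in H^2(H,k^*)\,.
\end{equation}
We therefore have to understand the image of $r_\phi$.

\begin{lem}\label{image}
For every $\phi:\Gamma_k\to H$, we have $\{r_\phi(\alpha):\lambda_\alpha^{c/m}=1\}=R_H$.
\end{lem}

\begin{proof}
The preimage of $\mu_m$ in $E_\alpha$ is $M_{r(\alpha)}$, and the condition $\lambda_\alpha^{c/m}=1$ says that it is central. In that case the commutator of $E_\alpha$ lifts $\gamma$, so $r(\alpha)\in R_H$. Also $\ell_\phi(\alpha)\in k^{*m}$. Hence the left-hand side is a subgroup of $R_H$.

This subgroup contains $k^{*m}$. Indeed, the restriction
$$\Ext^1_\Z(H^{\ab},k^*)\to\Ext^1_\Z(\mu_c/\mu_m,k^*)$$
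is onto. So for any $y\in k^*$ there is a commutative extension of $H^{\ab}$ by $k^*$ in which a lift of $z$ has $(c/m)$-th power $y$. Its pull-back $\alpha$ to $H$ has $\lambda_\alpha=1$ and $r_\phi(\alpha)=y^m$.

Now let $b\in R_H$. For any abelian group $M$, there is the universal coefficient sequence
$$0\to\Ext^1_\Z(H^{\ab},M)\to H^2(H^{\ab},M)\to\Hom(\Lambda^2H^{\ab},M)\to0\,.$$
Its first term is right exact in $M$, and $\gamma$ lifts to $M_b$. So the class of $H$ in $H^2(H^{\ab},\mu_m)$ lifts to $H^2(H^{\ab},M_b)$. The resulting group is a central extension $E_\alpha$ of $H$ by $k^*$ in which $M_b$ is central. Then $\lambda_\alpha^{c/m}=1$ and $r_\phi(\alpha)\in bk^{*m}$.
\end{proof}

\emph{Proof that (ii) implies (i).} Let $(x_v)\in X(\A_k)^{\Br}$. By Lemma \ref{PT}, the images of the $[x_v]$ come from some $\overline\phi\in H^1(k,F)$. The obstruction to lifting $\overline\phi$ to $H$ lies in $H^2(k,\mu_c)\subset\Br(k)$. It vanishes at every place, so a lift $\phi$ exists. Then $[x_v]=\kappa(a_v)\phi_v$ for some $a_v\in k_v^*$. For almost all $v$ the class $\kappa(a_v)$ is unramified, so we may take $a=(a_v)$ to be an idele.

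By \eqref{pairing} and Lemma \ref{image}, $a$ is orthogonal to $R_H$, hence to $B_c$. By \eqref{dual}, $a\in a_0\mathbf U\A_k^{*c}$ for some $a_0\in k^*$. By Lemma \ref{local}(3), the global class $\kappa(a_0)\phi$ lies in $U_v\cdot[x_v]$ for all $v\notin S$. So $(*)$ fails, and Proposition \ref{crit} gives (i).

\smallskip
For the converse we need a sufficiently general $\phi$. It is provided by a construction in the style of Scholz and Reichardt.

\begin{lem}\label{scholz}
Let $L/k$ be a finite Galois extension. There is $\phi:\Gamma_k\to H$ whose reduction $\overline\phi:\Gamma_k\to F$ satisfies $\overline\phi(\Gamma_L)=F$ and is unramified at every finite place that is not completely split in $L$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_d$ generate $H$, and let $N=|H|$. We construct distinct finite places $q_i$, completely split in $L$, and characters $\psi_i:\Gamma_k\to\Z/N$ such that:
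\begin{itemize}
\item $\psi_i(I_{q_i})=\Z/N$, and $\psi_i$ is unramified at the other finite places;
\item $\psi_i$ is trivial at the archimedean places and at $q_j$ for $j\neq i$.
\end{itemize}
Suppose this done for the indices $j<i$. Let $\Pi$ be a finite set of places with $\Pic(\cO_{k,\Pi})=0$, containing these $q_j$ and the places dividing $N\infty$. Choose $q_i\notin\Pi$ completely split in $L$, in the fields cut out by the $\psi_j$, and in $k(\mu_N,(\cO_{k,\Pi}^*)^{1/N})$. There is a surjection $\cO_{q_i}^*\to\Z/N$, and it kills $\cO_{k,\Pi}^*$. Extending it trivially on the other factors gives a character of
$$\A_k^*/k^*=\Big(\prod_{v\in\Pi}k_v^*\times\prod_{v\notin\Pi}\cO_v^*\Big)\Big/\cO_{k,\Pi}^*\,,$$
and hence the required $\psi_i$.

Put $\overline\phi=\prod_ih_i^{\psi_i}\bmod\mu_c$. It lifts to $H$ at every place: at $q_i$ a lift is $h_i^{\psi_i}$, and elsewhere $\overline\phi$ is unramified or trivial. As above, it has a global lift $\phi$. Finally $I_{q_i}\subset\Gamma_L$ for all $i$, so $\overline\phi(\Gamma_L)=F$.
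\end{proof}

\emph{Proof that (i) implies (ii).} Suppose that there is $b\in B_c\setminus R_H$. Apply Lemma \ref{scholz} to $L=k(\sqrt[c]{b},\sqrt[c]{\mu(k)})$.

We claim that $b$ is not in the image of $r_\phi$. Suppose that $r_\phi(\alpha)=b$. By Lemma \ref{twist}(2), $\ell_\phi(\alpha)\in b\,\mu(k)k^{*m}\subset L^{*m}$. So $\lambda_\alpha^{c/m}$ is trivial on $\phi(\Gamma_L)$. It is also trivial on $\mu_c$, hence on $H$. Lemma \ref{image} gives $b\in R_H$, a contradiction.

There is therefore an idele $a$, orthogonal to the image of $r_\phi$, with $\langle a,b\rangle\neq0$. Choose $x_v\in X(k_v)$ of class $\kappa(a_v)\phi_v$. We may take $x_v\in\cX_0(\cO_v)$ for almost all $v$, by Lemma \ref{local}(1) and (3) applied to a rational point of class $\phi$. By \eqref{pairing}, $(x_v)\in X(\A_k)^{\Br}$. We show that this point satisfies $(*)$.

Suppose not. Then there is $\phi':\Gamma_k\to H$ such that, for all $v\notin S$,
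$$\phi'_v=\kappa(u_va_v)\cdot g_v\phi_vg_v^{-1}\qquad\text{with }u_v\in\cO_v^*\,,\ g_v\in H\,.$$
Since $F$ is commutative, Chebotarev's theorem gives $\phi'\equiv\phi\bmod\mu_c$. So $\phi'=\kappa(a_0)\phi$ with $a_0\in k^*$, and
\begin{equation}\label{comm}
\kappa\big(a_0u_v^{-1}a_v^{-1}\big)(\sigma)=[g_v,\phi(\sigma)]\qquad(v\notin S,\ \sigma\in\Gamma_v)\,.
\end{equation}
If $v\in S$, or if $v$ splits completely in $L$, then $b\in k_v^{*c}$. At any other place, $\overline\phi$ is unramified, and hence so is the character \eqref{comm}. This gives $a_0/a_v\in\cO_v^*k_v^{*c}$. In both cases, $a_0$ and $a_v$ have the same Hilbert symbol with $b$ at $v$. So $\langle a,b\rangle=\langle a_0,b\rangle=0$, a contradiction. Thus $(*)$ holds, and (i) fails by Proposition \ref{crit}.
\end{proof}

\begin{rem}\label{PID}
Let $H\subset\SL_{n,k}$ be any finite $k$-subgroup, with $C=\mu_c$, and suppose that $\Pic(A)/c=0$. Then (i) holds if and only if $D(H)\subset\mu_c$. Necessity is Theorem \ref{noncentral}. For sufficiency, the construction of $\phi$ and $a$ in the proof that (ii) implies (i) does not use that $H$ is constant, and $a\in k^*\mathbf U\A_k^{*c}$ is now automatic.
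\end{rem}

\section{Models with finite \'etale stabilizers}

We say that a homogeneous model has \emph{finite \'etale stabilizers} if the morphism \eqref{action} is finite \'etale. We say that a finite $k$-group $H$ \emph{occurs over $A$} if, for some embedding $H\to\SL_{n,k}$, some homogeneous model of $\SL_n/H$ with finite \'etale stabilizers is a counterexample. All the models constructed in this section are affine.

\begin{theo}\label{etale}
\begin{enumerate}
\item If $A\neq\Z$, some finite $k$-group of prime power order and nilpotency class $2$ occurs over $A$.
\item If $p$ is a prime with $\mu_p\subset k$ and $\Pic(A)/p\neq0$, some constant $p$-group occurs over $A$.
\item If $\cO_k^*$ is infinite, then for almost all primes $p$, every non-commutative constant $p$-group occurs over $A$.
\item A constant group $H$ occurs over $\Z[\zeta_5]$ if and only if $Z(H)\cap D(H)\neq1$.
\end{enumerate}
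\end{theo}

\begin{proof}
The models are obtained by prescribing central ramification at one place.

\begin{lem}\label{model}
Let $\cH$ be a finite \'etale $A$-group with generic fibre $H$. Let $v_0\notin S$ be such that $H$ is constant over $k_{v_0}$, and let $\theta:\Gamma_{v_0}\to Z(H)$ be a homomorphism. There are an embedding $H\to\SL_{n,k}$ and an affine homogeneous model $\cX$ with finite \'etale stabilizers such that:
\begin{itemize}
\item $o$ is integral away from $v_0$, and some $x\in\cX(\cO_{v_0})$ has class $\theta$;
\item the class of any point of $\cX(A)$ is unramified outside $S\cup\{v_0\}$ and agrees with $\theta$ on $I_{v_0}$.
\end{itemize}
\end{lem}

\begin{proof}
Add to the regular representation of $\cH$ the inverse of its determinant and a suitable projective module with trivial action. This gives $\cH\subset\SL_{n-1,A}\subset\SL_{n,A}$. The centralizer of $H$ in $\GL_n$ is the unit group of an algebra. By Hilbert's Theorem 90, $\theta(\sigma)=g^{-1}\sigma(g)$ for some $g$ in this centralizer. Then $\det g\in k_{v_0}^*$. Multiplying $g$ by $\mathrm{diag}(1,\dots,1,\det g^{-1})$, we may assume that $\det g=1$.

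The point $x=gH$ has class $\theta$ and stabilizer $H$. Apply Proposition \ref{glue} to $x$, with $T=\{v_0\}$. The resulting model is isomorphic to $\SL_n/\cH$ both over $\cO_{v_0}$ and away from $v_0$. So it is affine, with finite \'etale stabilizers. Any two $\cO_v$-points are then conjugate under $\SL_n(\cO_v^{\nr})$, so their classes agree on $I_v$.
\end{proof}

Let $K/k$ be a finite extension. Call $u\in K^*$ \emph{$p$-singular} if it is a $p$-th power at the places above $S$ and all its valuations are divisible by $p$.

\begin{lem}\label{recip}
Let $u$ be $p$-singular, and let $w\nmid p$ be a finite place of $K$ at which $u$ is not a $p$-th power. Then there is a ramified character $\Gamma_w\to\Z/p$. However, no character $\Gamma_K\to\Z/p$ is ramified at $w$ and unramified at all other places not above $S$.
\end{lem}

\begin{proof}
The group $\cO_w^*/\cO_w^{*p}$ has order $p$ and is generated by the class of $u$. This gives the first assertion. In the reciprocity law $\sum_{w'}\psi_{w'}(u)=0$ for a character $\psi$ as in the second assertion, the term at $w$ would be the only non-zero one.
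\end{proof}

\begin{lem}\label{group}
For every prime $p$ and every $d\geq0$, there is a $p$-group $P$ of class $2$ with a central subgroup $Z$ of order $p$ such that:
\begin{enumerate}
\item[(a)] every central extension of $P$ splits over $Z$;
\item[(b)] if $Z\subset Q\subset P$ and $Q/Z$ is generated by $d$ elements, there is a homomorphism $Q\to Z$ which is the identity on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
On $V=\F_p^2$, consider the bilinear form $\beta((\xi,\eta),(\xi',\eta'))=\xi\xi'+\xi\eta'+\eta\eta'$, which we also view as a linear form on $V\otimes V$. Take $N>p^{2d}$ and put $W=\F_p^N\oplus\bigoplus_{i\neq j}V\otimes V$, where $1\le i,j\le N$. Define $\omega:V^N\times V^N\to W$ by
$$\omega(x,y)=\big((\beta(x_i,y_i))_i,\ (x_i\otimes y_j)_{i\neq j}\big)\,.$$
Let $P=V^N\times W$, with the law $(x,s)(y,s')=(x+y,s+s'+\omega(x,y))$. Let $z_1,\dots,z_N\in P$ be the basis vectors of $\F_p^N\subset W$, and let $Z$ be generated by $z=z_1\cdots z_N$.

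To prove (a), fix $i$, and let $x,y\in P$ be the two basis vectors of the $i$-th copy of $V$. Then $[x,y]=z_i$. In a central extension of $P$, put $t_i=[\tilde x,\tilde y]$ and $\epsilon=[\tilde x,t_i]$. The element $\epsilon$ is central, $\epsilon^p=1$, and
$$[\tilde x^p,\tilde y]=t_i^p\,\epsilon^{p(p-1)/2}\,.$$
If $p$ is odd, then $x^p=1$, so $t_i^p=1$. If $p=2$, then $x^2=y^2=z_i$, so $\epsilon=1$ and $[\tilde x^2,\tilde y]=1$, and again $t_i^p=1$. The $t_i$ commute, because $h\mapsto[\tilde h,t_i]$ is a homomorphism from $P$ to an abelian group, and so kills the commutators $z_j$. Thus $t_1\cdots t_N$ is a lift of $z$ of order $p$.

To prove (b), let $Y$ be the image of $Q$ in $V^N$. It has dimension at most $d$, so two projections $Y\to V$ coincide, say those of indices $i\neq j$. The linear form $f(s)=s_i-\beta(s_{ij})$ on $W$ vanishes on $\omega(Y\times Y)$, and $f(z)=1$. So $(x,s)\mapsto z^{f(s)}$ is the required homomorphism.
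\end{proof}

\emph{Proof of (1) and (2).} Suppose given a finite Galois extension $K/k$, unramified outside $S$, and a $p$-singular $u\in K^*\setminus K^{*p}$. Let $A'$ be the integral closure of $A$ in $K$. Take $P$ as in Lemma \ref{group}, with $d=\dim\Hom(\pi_1(A'),\F_p)$. We show that the Weil restriction $H=R_{K/k}P$ occurs over $A$.

By Chebotarev's theorem, there is a place $w$ as in Lemma \ref{recip} lying over a place $v_0\notin S$ that splits completely in $K$. Over $k_{v_0}$ we have $H=\prod_{w'\mid v_0}P$. Let $\theta$ be a ramified character with values in the subgroup $Z$ of the factor indexed by $w$. Apply Lemma \ref{model} to $R_{A'/A}P$ and $\theta$. By (a), $\alpha(\theta)=0$ for all $\alpha\in H^2(H,k_{v_0}^*)$. So the integral adelic point equal to $x$ at $v_0$ and to $o$ elsewhere is orthogonal to $\Br(X)$.

By Shapiro's lemma, a point of $\cX(A)$ would give $\phi:\Gamma_K\to P$, unramified outside $S$ and $w$, with $\phi(I_w)=Z$. The $p$-group $\phi(\Gamma_K)/Z$ would be a quotient of $\pi_1(A')$, hence generated by $d$ elements. Composing $\phi$ with the homomorphism given by (b) would contradict Lemma \ref{recip}. So $\cX(A)=\emptyset$.

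It remains to find $K$, $p$ and $u$. For (2), take $K=k$ and let $u$ be a Kummer generator of a cyclic extension of degree $p$ that is unramified and split at $S$. For (1), there are three cases.
\begin{itemize}
\item Suppose that $\cO_k^*$ is infinite. Take $K=k$, and let $u$ be a unit belonging to a basis of $\cO_K^*/\mu(K)$. It is $p$-singular for every odd $p$ that is prime to $q(q-1)$ for all the residue cardinalities $q$ of the finite places above $S$.
\item Suppose that $\cO_k^*$ is finite and $S$ contains a finite place $\mathfrak p$. The ray class fields modulo $\mathfrak p^j$ have unbounded degree. Take for $K$ one with infinite unit group, and choose $u$ and $p$ as in the first case.
\item Otherwise, since $A\neq\Z$, the field $k$ is imaginary quadratic and $A=\cO_k$. Take $K=k$, $p=2$, and let $u$ generate $\mu(k)$.
\end{itemize}

\emph{Proof of (3) and (4).} Let $H$ be constant, and let $Z\subset Z(H)\cap D(H)$ have prime order $p$. Assume that
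\begin{equation}\label{hyp}
\Hom(\pi_1(A),H/Z)=1\quad\text{and some }u\in k^*\setminus\mu(k)k^{*p}\text{ is $p$-singular.}
\end{equation}
The map $k^*/k^{*p}\to k(\mu_p)^*/k(\mu_p)^{*p}$ is injective. So Kummer theory and Chebotarev's theorem give a place $v_0\notin S$, prime to $p$, with $\mu(k)\subset k_{v_0}^{*p}$ and $u\notin k_{v_0}^{*p}$. Apply Lemma \ref{model} to a ramified $\theta:\Gamma_{v_0}\to Z$. By Lemma \ref{twist}, $\alpha(\theta)=(\theta,r(\alpha))=0$ for all $\alpha\in H^2(H,k^*)$. So there is no Brauer--Manin obstruction. The class of an $A$-point would be trivial modulo $Z$, by \eqref{hyp}, and would then contradict Lemma \ref{recip}. Hence $H$ occurs over $A$.

A non-commutative $p$-group always has such a subgroup $Z$. Take $u$ and $p$ as in the first case above, with $p$ prime to the class number of $k$. Class field theory gives $\Hom(\pi_1(A),\Z/p)=0$, so \eqref{hyp} holds. This proves (3).

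The root discriminant of $\Q(\zeta_5)$ is $5^{3/4}<3.4$. By Minkowski's bound, that of a totally imaginary field of degree at least $8$ is at least $\frac\pi4(8^8/8!)^{1/4}>3.5$. So $\pi_1(\Z[\zeta_5])=1$, and \eqref{hyp} holds for every $p$, with $u$ a fundamental unit. This proves one half of (4).

Conversely, let $A=\Z[\zeta_5]$ and $Z(H)\cap D(H)=1$. Let $\cX$ have finite \'etale stabilizers, and let $(x_v)$ be an integral adelic point orthogonal to $\Br(X)$. For $v\notin S$, write $x_v=g_vH$ and $\psi_v(\sigma)=g_v^{-1}\sigma(g_v)$. The stabilizer $g_vHg_v^{-1}$ lies in $\SL_n(\cO_v^{\nr})$, so $\psi_v(I_v)\subset Z(H)$. By Lemma \ref{PT}, the $\psi_v$ come, modulo $D(H)$, from some $\phi:\Gamma_k\to H^{\ab}$. As $\pi_1(A)=1$, the homomorphism $\phi$ takes values in the subgroup $Z(H)$ of $H^{\ab}$. We may thus view it as a homomorphism to $Z(H)\subset H$, and it agrees with $\psi_v$ on $I_v$.

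The cocycle $\sigma\mapsto g_v\phi(\sigma)\sigma(g_v)^{-1}$ is trivial on $I_v$ and takes values in $g_vHg_v^{-1}$. Since $H^1(\cO_v,\SL_n)=1$, it equals $g^{-1}\sigma(g)$ for some $g\in\SL_n(\cO_v^{\nr})$. Then $gx_v$ is an $\cO_v$-point of class $\phi_v$. Lemma \ref{SA} gives $\cX(A)\neq\emptyset$.
\end{proof}

\section{The case of the rational integers}

By Remark \ref{PID}, a finite $\Q$-subgroup of $\SL_n$ gives a homogeneous counterexample over $\Z$ if and only if its derived group contains a non-scalar matrix. For instance, $\SL_3/\mathfrak S_3$ has such a model. The variety $\SL_4/Q_8$ studied in \cite{D}, section 4, has none, but it acquires one when $\SL_4$ is replaced by $\SL_5$. In none of these examples can the stabilizers be finite \'etale.

\begin{prop}\label{overZ}
Every homogeneous $\Z$-model $\cX$ of $\SL_{n,\Q}/H$ with finite \'etale stabilizers has an integral point.
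\end{prop}

\begin{proof}
The stack $[\SL_n\backslash\cX]$ is a gerbe on the \'etale site of $\Spec\Z$, with finite locally constant automorphism groups. An object of this gerbe over $\Z$ is an $\SL_n$-torsor with an equivariant map to $\cX$. Such a torsor is trivial, so it suffices to show that the gerbe is neutral.

Since $\pi_1(\Z)=1$, its band is that of a constant group $H_0$. The classes of gerbes with this band form a torsor under $H^2(\Z,Z(H_0))$ (\cite{Gi}, IV.3.3.3). We are reduced to checking that $H^2(\Z,\Z/N)=0$ for all $N$.

Let $\Xi=\Hom(\Gamma_\Q,\Q/\Z)=\bigoplus_p\Hom(\Z_p^*,\Q/\Z)$. In the localization sequence
$$H^1(\Q,\Z/N)\to\bigoplus_p\Hom(\Z_p^*,\Z/N)\to H^2(\Z,\Z/N)\to H^2(\Q,\Z/N)\,,$$
the first map is onto, so the last is injective. By Tate's theorem that $H^2(\Q,\Q/\Z)=0$, we have $H^2(\Q,\Z/N)=\Xi/N\Xi$. A class coming from $\Z$ vanishes over every $\Q_p$, because $H^2(\Z_p,\Z/N)=0$. So every component of a character representing it is divisible by $N$, and the class is zero.
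\end{proof}

\begin{rem}\label{37}
The same method shows that in Theorem \ref{etale}(2) one cannot prescribe the non-commutative $p$-group, even under all the hypotheses of \cite{D}, th\'eor\`eme 3.1. Take $p=37$ and $A=\Z[\zeta_{p^4},1/p]$, and let $H$ be the Heisenberg group of order $p^3$.

The group $H^2(A,\Z/p)\cong\Pic(A)/p$ has order $p$ (\cite{W}, Corollary 10.17). Over $\Z[\zeta_p,1/p]$, some cup product $\zeta_p\cup a$ is non-zero (\cite{MS}, Proposition 4.2 and the paragraph after it). It is the corestriction of $\zeta_{p^4}\cup a$. So every element of $H^2(A,Z(H))$ is a cup product, that is, a coboundary from $H^1(A,H/Z(H))$. Hence every gerbe over $A$ with the band of $H$ is neutral (\cite{Gi}, IV.3.2--3.3).

For a model of $\SL_n/H$ with finite \'etale stabilizers, the band is that of $H$ over $k$, and hence over $A$. Since $H^1(A,\SL_n)=1$, every such model has an $A$-point. The counterexamples given by Corollary \ref{all} for this pair $(A,H)$ therefore cannot have finite \'etale stabilizers.
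\end{rem}

\end{document}
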